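\documentclass[12pt,a4paper,oneside,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\overline W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathbf D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cre}{\mathrm{cr}}

\begin{document}
\title{The nilpotency class of a homotopy $n$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every simply connected homotopy $n$-type is the classifying space of a reduced simplicial group of nilpotency class less than $2^{\lfloor n/2\rfloor+4}$, and some $n$-types require class at least $2^{\lceil n/2\rceil-2}$. The optimal class therefore grows like the square root of the bound given by Curtis' connectivity theorem. The class needed to distinguish simply connected $n$-dimensional complexes by the nilpotent quotients of their loop groups has the same order. For $p$-local $n$-types the optimal order is $p^{n/(2p-2)}$. The proofs rest on a description of the Goodwillie tower of the lower central series. An appendix gives the homotopy groups of all spheres in the category of $4$-nilpotent simplicial groups.
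\end{abstract}
\maketitle

By the work of Kan \cite{Kan}, every connected homotopy type $X$ is the classifying space of a simplicial group $GX$. Curtis \cite{Curtis} proved in 1965 that, for simply connected $X$, the terms $\gamma_wGX$ of the lower central series have connectivity at least $\log_2w$. Hence every simply connected $n$-type is the classifying space of a simplicial group of nilpotency class $\leq 2^{n-2}$. This is the basis for studying homotopy types one nilpotency class at a time. Class $1$ is the Dold--Kan theorem. Class $2$ was settled by Baues and Mikhailov \cite{BM}, whose classification includes Whitehead's classification of simply connected $4$-dimensional complexes.

How much of homotopy theory is reached in a given class? The connectivity estimate of Curtis is sharp, see \cite{IRS}, so that the map $GX\to GX/\gamma_wGX$ gives nothing better than his bound. We show that nilpotent simplicial groups nevertheless reach twice as far, and no further. If $c(n)$ is the least class which suffices for all simply connected $n$-types, then
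$$
2^{\lceil n/2\rceil-2}\ \leq\ c(n)\ <\ 2^{\lfloor n/2\rfloor+4}.
$$
The models can be chosen functorially. In the same doubled range, the nilpotent quotient of $GX$ determines the homotopy type of a complex $X$. After localization at $p$ the optimal class has order $p^{n/(2p-2)}$. The statements are in section \ref{models}.

The slope $1/(2p-2)$ is that of the Adams vanishing line. The stable mod $p$ lower central series was identified with the Adams filtration by Bousfield, Curtis, Kan, Quillen, Rector and Schlesinger \cite{Six}. Unstable vanishing lines for spectral sequences of Massey--Peterson type are due to Bousfield \cite{Bousfield} and Mori \cite{Mori}. Mathew \cite{Mathew} used the stable line to bound the exponents of Postnikov sections of the sphere spectrum, and our lower bounds adapt his $K$-theoretic examples.

To construct models we need more than the vanishing of homotopy classes. We need an integral null homotopy of the inclusion of $\gamma_wGX$, in a range of dimensions, which is natural on all simply connected spaces. We obtain it in section \ref{line} from the Goodwillie tower of $\gamma_wGX$, which is described in section \ref{layers}. The Goodwillie tower and the lower central series were compared by Biedermann and Dwyer \cite{BD}. The analogue of our formula for single layers, for free restricted Lie algebras, is Theorem A of Konovalov \cite{Konovalov}, which also comes from the Hilton--Milnor theorem. Naturality of the null homotopy makes an $n$-type a retract of its nilpotent quotient (section \ref{retr}). The superfluous homotopy of this quotient can then be killed by attaching cells inside the category of nilpotent groups (sections \ref{cells} and \ref{proofA}).

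The Appendix, which uses only classical computations, answers the question on spheres in class $4$ left open in \cite{BM}.

\section{Nilization of spaces}\label{nil}

A space or spectrum is {\it $m$-connective} if its homotopy groups vanish in degrees $<m$; here $m$ may be a real number. A map is {\it $m$-connected} if its homotopy fibres are $m$-connective. We write $\tau_{\leq n}$ for the Postnikov section. Functors, natural transformations, limits and colimits of spaces are meant in the homotopy coherent ($\infty$-categorical) sense. Let $\mathcal C$ be the category of pointed simply connected spaces.

For a group $G$ put $\gamma_1G=G$ and $\gamma_{w+1}G=[\gamma_wG,G]$. Let ${\sf sNil}^c$ be the homotopy theory of simplicial groups of class $\leq c$. For a reduced simplicial set $X$ define
$$
N_cX=GX/\gamma_{c+1}GX,\qquad T_cX=\W N_cX,\qquad \Gamma_wX=\W\gamma_wGX,
$$
where $\W$ is the classifying space. Any free simplicial group equivalent to $GX$ may be used here. For $X=\Sigma K$ we use Milnor's free group $F[K]$. As in \cite{BM} we call $N_cX$ the {\it nilization} of $X$. We have $\Gamma_1=\Id$ and fibre sequences
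$$
\Gamma_wX\to X\to T_{w-1}X.
$$
The functor $N_c$ is left adjoint to the functor $\W$ on ${\sf sNil}^c$. In particular,
\begin{equation}\label{obstr}
\text{if $N$ has class $<w$, every map $X\to\W N$ is null on $\Gamma_wX$.}
\end{equation}

The transformation $X\to T_cX$ is defined on connected spaces {\it without base point}: take the loop groupoid of Dwyer and Kan \cite{DK} and divide each vertex group by its subgroup $\gamma_{c+1}$. Thus, for every $x\in X$, the space $\Gamma_{c+1}(X,x)$ is the fibre through $x$ of one and the same map.

We shall use the following three facts.

(1) {\it Curtis' theorem} \cite{Curtis}. If $X$ is $r$-connected, $r\geq1$, then $\Gamma_wX$ is $(r+\lceil\log_2w\rceil)$-connected.

(2) If $G$ is free, then $\gamma_vG/\gamma_{v+1}G$ is the Lie power $\Lie^v(G_{ab})$. For free abelian groups $A_i$ there is the natural Hilton--Milnor decomposition
\begin{equation}\label{HM}
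\Lie^v(A_1\oplus\dots\oplus A_j)=\bigoplus_b\Lie^{v/|b|}(A_b).
\end{equation}
Here $b$ runs over the basic products in $j$ letters whose length $|b|$ divides $v$, and $A_b$ is the corresponding tensor product of the $A_i$; see \cite{Sch} and \cite[\S2]{Mik}.

(3) The inclusion $\gamma_a(\gamma_bG)\subseteq\gamma_{ab}G$ and the counit $G\W H\to H$ give natural maps
\begin{equation}\label{comp}
\Gamma_a\Gamma_bX\to\Gamma_{ab}X
\end{equation}
over $X$, compatible with changes of $a$ and $b$. So if $f:X\to Y$ lifts to $\Gamma_aY$ and $g:Y\to Z$ lifts to $\Gamma_bZ$, then $gf$ lifts to $\Gamma_{ab}Z$.

\section{Nilpotent models}\label{models}

A {\it model} of a space $X$ is a simplicial group $N$ with $\W N\simeq X$. Let $R$ be a proper subring of $\mathbb Q$. Let $c_R(n)$ be the least $c$ such that every simply connected $R$-local $n$-type has a model of class $\leq c$, and put $c(n)=c_{\Z}(n)$. A connected simplicial group is equivalent to its subgroup of simplices with trivial vertices, so these models may be taken to be reduced.

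\begin{theorem}\label{A}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] $2^{\lceil n/2\rceil-2}\leq c(n)<2^{\lfloor n/2\rfloor+4}$.
\item[(b)] Let $p$ be the least prime which is not invertible in $R$. There is a constant $C_p$, depending only on $p$, such that
$$
p^{\lfloor (n-3)/(2p-2)\rfloor}\leq c_R(n)\leq C_p\,p^{n/(2p-2)}.
$$
\item[(c)] The upper bounds are realized by functors $M$ from pointed simply connected ($R$-local) $n$-types to ${\sf sNil}^c$, with natural equivalences $X\simeq\W M(X)$.
\item[(d)] Every connected $n$-type, with arbitrary fundamental group, has a model whose identity component has class $<2^{\lfloor n/2\rfloor+4}$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{solv}
For $n\geq3$, the least derived length which suffices for models of all simply connected $n$-types lies between $\lceil n/2\rceil-1$ and $\lfloor n/2\rfloor+4$.
\end{cor}

A morphism $N_cX\to N_cY$ induces, by abelianization, a homomorphism $H_*X\to H_*Y$.

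\begin{theorem}\label{B}
Let $X,Y$ be simply connected CW-complexes of dimension $\leq n$, where $n\geq3$, and let $c\geq2^{\lfloor n/2\rfloor+4}-1$. Every homomorphism $H_*X\to H_*Y$ induced by a morphism $N_cX\to N_cY$ is induced by a map $X\to Y$. In particular,
$$
X\simeq Y\quad\Longleftrightarrow\quad N_cX\simeq N_cY\ \text{ in }{\sf sNil}^c.
$$
For $1\leq c<2^{\lfloor n/2\rfloor-2}$ this equivalence fails for some finite $X$ and $Y$.
\end{theorem}

The proofs are completed in sections \ref{proofA} and \ref{proofB}.

\section{The stable lower central series}\label{stable}

Let $I_w$ be the spectrum formed by the spaces $\Gamma_wS^m$. Then $I_1$ is the sphere spectrum $\mathbb S$, and the connectivity of $I_w$ tends to infinity with $w$. The cofibre $I_w/I_{w+1}$ is formed by the simplicial abelian groups $\Lie^wK(\Z,m)$, with additive structure maps. It is therefore a product of Eilenberg--MacLane spectra.

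Fix a prime $p$ and put $q=2p-2$. The lambda algebra $\Lambda$ over $\mathbb F_p$ has generators $\lambda_i$ of degree $qi-1$ $(i\geq1)$ and $\mu_i$ of degree $qi$ $(i\geq0)$. For $p=2$ these are usually written $\lambda_{2i-1}$ and $\lambda_{2i}$. A basis is given by the {\it admissible} monomials, in which $\lambda_i$ is followed by a subscript $<pi$ and $\mu_i$ by a subscript $\leq pi$. Let $\Lambda\lambda$ be the subcomplex spanned by the admissible monomials whose last factor is a $\lambda_i$. We need three classical results.

\begin{enumerate}
\item[(i)] The complex $(\Lambda,d)$ is the first term of the stable spectral sequence of the mod $p$ lower central series. Its homology in length $s$ and degree $i$ is the group $\mathrm{Ext}^{s,s+i}(\mathbb F_p,\mathbb F_p)$ over the Steenrod algebra \cite{Six}.
\item[(ii)] For $w>1$ the group $\pi_*(I_w/I_{w+1})$ vanishes unless $w$ is a prime power. For $w=p^s$, the map from the integral to the mod $p$ series identifies it with the part of $\Lambda\lambda$ of length $s$. See \cite{Six,Sch,Leib}, and the accounts in \cite[\S2]{IMW} and \cite[\S5]{Mik}.
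\item[(iii)] $\mathrm{Ext}^{s,s+i}(\mathbb F_p,\mathbb F_p)=0$ for $0<i<qs-3$ \cite{Adams,Liu}.
\end{enumerate}

Put $I^s=(I_{p^s})_{(p)}$. By (ii),
\begin{equation}\label{jump}
(I_w)_{(p)}\simeq I^{\lceil\log_pw\rceil},\qquad I^s\ \text{is $(q-1)s$-connective},
\end{equation}
and the spectral sequence of the tower $\{I^s\}_{s\geq1}$ has first term $(\Lambda\lambda,d)$. The next lemma is well known; we include the short argument.

\begin{lemma}\label{odd}
The inclusion $\Lambda\lambda\subset\Lambda$ is a homology isomorphism in positive degrees.
\end{lemma}
\begin{proof}
Let $J$ be the span of the nonempty admissible monomials without a factor $\mu_0$. The part of $\Lambda$ of positive degree is $\bigoplus_{e\geq0}J\mu_0^e$. Each defining relation of $\Lambda$ expresses an inadmissible pair through pairs with positive second subscript. Hence every monomial with positive last subscript lies in $J$.

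The differential satisfies $d\mu_0=0$, $d\lambda_i\in J$ and $d\mu_i\in-\lambda_i\mu_0+J$ for $i\geq1$. For an admissible $x\in J$ it follows that
$$
d(x\mu_0^e)=\beta(x)\mu_0^{e+1}+\delta(x)\mu_0^e,
$$
where $\beta(y\mu_i)=\pm y\lambda_i$, $\beta(y\lambda_i)=0$, and $\delta:J\to J$ raises length by one. Admissibility of $y\mu_i$ and of $y\lambda_i$ are equivalent for $i\geq1$, so $\ker\beta=\mathrm{im}\,\beta=\Lambda\lambda$.

Filter by the length of $x$. This filtration is finite in each degree. The graded differential is $x\mu_0^e\mapsto\beta(x)\mu_0^{e+1}$. It vanishes on $\Lambda\lambda$, and its homology is $\Lambda\lambda$.
\end{proof}

\begin{prop}\label{stablenull}
For $s\geq2$ the map $I^s\to I^{s-1}$ factors through a $(qs-3)$-connective spectrum.
\end{prop}
\begin{proof}
Let $i<qs-3$. By (i), (iii) and Lemma \ref{odd}, the complex $\Lambda\lambda$ is exact in degree $i$ and all lengths $\geq s$. The image of an element $x\in\pi_iI^s$ in $\pi_i(I^s/I^{s+1})$ is a cycle, and hence a boundary. So we can change $x$ by an element coming from $\pi_{i+1}(I^{s-1}/I^s)$ in such a way that it lifts to $\pi_iI^{s+1}$. This does not change its image in $\pi_iI^{s-1}$. We repeat the argument. Since $\pi_iI^t=0$ for large $t$, the image of $x$ is zero.

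Thus $\pi_iI^{s-1}$ injects into the $\mathbb F_p$-vector space $\pi_i(I^{s-1}/I^s)$. Choose left inverses for all $i<qs-3$. They are realized by a map
$$
I^{s-1}/I^s\to\prod_{i<qs-3}\Sigma^iH(\pi_iI^{s-1}).
$$
Its restriction to $I^{s-1}$ is a Postnikov section, and it is null on $I^s$. So $I^s$ lifts to the fibre of this Postnikov section.
\end{proof}

\section{The Goodwillie tower of the lower central series}\label{layers}

We use the calculus of functors \cite{G3}, \cite[\S6.1]{HA} for reduced functors $E$ on $\mathcal C$ which preserve filtered colimits. Let $P_jE$ be the $j$-excisive approximation. The $j$-th layer is the infinite loop space of
$$
\D_jE(X)=(\partial_jE\wedge X^{\wedge j})_{h\Sigma_j},
$$
and $\partial_jE$ is computed from the $j$-th cross effect:
\begin{equation}\label{deriv}
\pi_i\partial_jE=\operatorname*{colim}_m\pi_{i+jm}\,\cre_jE(S^m,\dots,S^m).
\end{equation}
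We write $\D_j=\D_j\Id$. Let $E_{\geq j}$ be the fibre of $E\to P_{j-1}E$. For $j<j'$ we define the {\it block} $E_{[j,j')}=P_{j'-1}(E_{\geq j})$, so that there is a fibre sequence
\begin{equation}\label{blockseq}
E_{\geq j'}\to E_{\geq j}\to E_{[j,j')}.
\end{equation}

Put $U_j=\Id_{\geq j}$. If $X$ is $r$-connected, $r\geq1$, then $U_jX$ is $jr$-connected \cite{G2,G3}. The functor $T_c$ is $c$-excisive \cite{BD}. Hence $(\Gamma_w)_{\geq j}\simeq U_j$ for $j\geq w$. In particular there are maps $U_j\to\Gamma_j$ over $\Id$, compatible as $j$ varies. For $w\leq aj$ we obtain from (\ref{comp}) maps
$$
\phi:\Gamma_aU_j\to\Gamma_a\Gamma_j\to\Gamma_{aj}\to\Gamma_w,
$$
compatible as $a$, $j$ and $w$ vary.

Let $r\geq1$ and $K=K_1\vee\dots\vee K_j$ with $K_i=S^r$. Let $V$ be a wedge of copies of $K_1\wedge\dots\wedge K_j$, one for each basic product which contains every letter exactly once. The corresponding iterated commutators define a homomorphism $h:F[V]\to\gamma_jF[K]$.

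\begin{lemma}\label{cross}
For $a=\lceil w/j\rceil$, the homomorphism $h$ induces a $(j+1)r$-connected map
$$
\Gamma_a\Sigma V\to\cre_j\Gamma_w(S^{r+1},\dots,S^{r+1}).
$$
\end{lemma}
\begin{proof}
Let $C_v\subset\gamma_vF[K]$ consist of the elements which become trivial when any one of the $K_i$ is collapsed. It is an iterated kernel of compatible split surjections. Hence $\W C_v$ is the cross effect of $\Gamma_v$, and $C_v/C_{v+1}$ is the cross effect of $\Lie^v$. The latter is the sum of those terms of (\ref{HM}) in which $b$ contains every letter, with $A_i=\tilde\Z[K_i]$.

The homomorphism $h$ maps $\gamma_{\lceil v/j\rceil}F[V]$ to $C_v$ for all $v$. The $v$-th quotient of this filtration of $F[V]$ is $\Lie^{v/j}(\tilde\Z[V])$ if $j$ divides $v$, and is zero otherwise. When $j$ divides $v$, the $v$-th quotients of source and target have the common summand $\bigoplus_b\Lie^{v/j}(A_b)$, with $b$ ranging over the products indexing $V$, and $h$ is the identity on it. All other summands on either side, for every $v$, are Lie powers of tensor products of at least $j+1$ of the $A_i$. They are $(j+1)r$-connective.

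So $h$ is $((j+1)r-1)$-connected on each quotient. By Curtis' theorem the connectivities of $\gamma_{\lceil v/j\rceil}F[V]$ and $C_v$ tend to infinity. Descending induction on $v$ gives the same estimate for $\gamma_aF[V]\to C_w$, and we apply $\W$.
\end{proof}

The cross effect in the lemma is thus $jr$-connected, and $\partial_j\Gamma_w$ is $(1-j)$-connective by (\ref{deriv}). Hence $\D_j\Gamma_w(X)$ is $jr$-connected when $X$ is $r$-connected. Descending induction from the range $j\geq w$ shows that
\begin{equation}\label{conv}
(\Gamma_w)_{\geq j}X\ \text{is $jr$-connected if $X$ is $r$-connected, $r\geq1$.}
\end{equation}
For $j=2$ this says that the map
\begin{equation}\label{lin}
\Gamma_aY\to P_1\Gamma_a(Y)=\Omega^\infty(I_a\wedge Y)
\end{equation}
is $(2r+1)$-connected if $Y$ is $r$-connected.

\begin{lemma}\label{meta}
For $i<2j$, the map (\ref{lin}) induces an equivalence
$$
P_i(\Gamma_aU_j)\simeq\Omega^\infty(I_a\wedge P_i(\Sigma^\infty U_j)).
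$$
The $i$-th layer of $\Sigma^\infty U_j$ is trivial for $i<j$ and is $\D_i$ for $j\leq i<2j$.
\end{lemma}
\begin{proof}
For $Y=U_jX$ with $X$ $r$-connected, the map (\ref{lin}) is $(2jr+1)$-connected. So the two functors agree to order $2j-1$, and \cite[Proposition 1.6]{G3} applies. The case $a=1$ shows that $U_j$ and $\Sigma^\infty U_j$ have the same layers below $2j$.
\end{proof}

\begin{theorem}\label{layer}
For all $w,j\geq1$, the map $\phi$ with $a=\lceil w/j\rceil$ induces a natural equivalence
$$
I_{\lceil w/j\rceil}\wedge\D_j\simeq\D_j\Gamma_w.
$$
Consequently $\D_jT_c\simeq(\mathbb S/I_{\lfloor c/j\rfloor+1})\wedge\D_j$.
\end{theorem}
\begin{proof}
By Lemma \ref{meta} the left hand side is $\D_j(\Gamma_aU_j)$. It suffices to show that $\phi$ is an equivalence on $\partial_j$. Evaluate all cross effects on $(S^{r+1},\dots,S^{r+1})$, and let $C$ denote constants independent of $r$.

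Since $\cre_j$ vanishes on $(j-1)$-excisive functors, $\cre_jU_j\simeq\cre_j\Gamma_j$. Lemma \ref{cross} with $w=j$ therefore gives a $(j+1)r$-connected map $\Sigma V\to\cre_jU_j$. Consider
$$
\Gamma_a\Sigma V\to\Gamma_a(\cre_jU_j)\to\cre_j(\Gamma_aU_j)\xrightarrow{\ \phi\ }\cre_j\Gamma_w.
$$
On groups the composite is $\gamma_aF[V]\to\gamma_aC_j\subset C_w$. It is $(j+1)r$-connected by Lemma \ref{cross}.

All spaces to which $\Gamma_a$ is applied here are $jr$-connected. Below dimension $2jr-C$ we may therefore replace $\Gamma_a$ by $\Omega^\infty(I_a\wedge-)$. Moreover $I_a$ is connective, and $\Sigma^\infty\cre_jU_j\to\cre_j\Sigma^\infty U_j$ is $(2jr-C)$-connected by the Freudenthal theorem. So the first two maps are $((j+1)r-C)$-connected, and hence so is the third. Now let $r$ tend to infinity in (\ref{deriv}).

The last assertion follows by taking cofibres of the maps to $\D_j$.
\end{proof}

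By (\ref{jump}), the spectrum $I_{\lceil w/j\rceil}$ is $p$-locally constant over long ranges of $j$. This lets us identify whole blocks of the tower, together with the attaching maps between their layers.

\begin{theorem}\label{block}
Let $p^l\leq j<j'\leq\min(2j,p^{l+1})$. There is a functor $\mathbf B$ from $\mathcal C$ to $(j+1)$-connective spectra, with natural equivalences
$$
\bigl((\Gamma_{p^k})_{[j,j')}\bigr)_{(p)}\simeq\Omega^\infty(I^{k-l}\wedge\mathbf B),\qquad k\geq l,
$$
which are compatible with the maps of the two towers indexed by $k$.
\end{theorem}
\begin{proof}
Put $\mathbf B=P_{j'-1}(\Sigma^\infty U_j)$. Its layers are the $\D_i$ with $j\leq i<j'$, so its values are $(j+1)$-connective. Put $a=p^{k-l}$ and $w=p^k$. The maps $\phi:\Gamma_aU_j\to\Gamma_w$ are compatible as $k$ varies. By Lemma \ref{meta} the block of the source is $\Omega^\infty(I_a\wedge\mathbf B)$. So it suffices to show that $\phi$ is a $p$-local equivalence on $\D_i$ for $j\leq i<j'$.

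By the same lemma $\Gamma_aU_i\to\Gamma_aU_j$ is an equivalence on $\D_i$. Its composite with $\phi$ factors as
$$
\Gamma_aU_i\to\Gamma_{a'}U_i\xrightarrow{\ \phi\ }\Gamma_w,\qquad a'=\lceil w/i\rceil.
$$
The second map is an equivalence on $\D_i$ by Theorem \ref{layer}. The first induces $I_a\wedge\D_i\to I_{a'}\wedge\D_i$. Since $p^l\leq i<p^{l+1}$, we have $a/p<a'\leq a$, and this is a $p$-local equivalence by (\ref{jump}).
\end{proof}

We also record a relative and local form of Curtis' theorem. Put
$$
\kappa_p(w)=\min_{1\leq j\leq w}\bigl\{j-1+(2p-3)\log_p(w/j)\bigr\},
$$
where $j$ is an integer. This number is nondecreasing in $p$. For fixed $p$ it differs from $(2p-3)\log_pw$ by a bounded amount. For positive integers $j$ we have $\log_2j\leq j-1$, $3\log_3j\leq j$ and $2\log_2j\leq j+1$. Hence
\begin{equation}\label{kappa}
\begin{gathered}
\kappa_2(w)\geq\log_2w,\qquad\kappa_3(w)\geq3\log_3w-1,\\
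\kappa_p(w)\geq2\log_2w-2\quad(p\geq5).
\end{gathered}
\end{equation}

\begin{cor}\label{rel}
Let $X,Z\in\mathcal C$ with $Z$ $d$-connective, $d\geq2$. The fibre of $\Gamma_w(X\vee Z)\to\Gamma_wX$ is $p$-locally $(d+\kappa_p(w))$-connective. In particular so is $\Gamma_wZ$. Moreover $\Gamma_w$ preserves $R$-local spaces.
\end{cor}
\begin{proof}
The towers converge by (\ref{conv}). By Theorem \ref{layer} the $j$-th layer of the fibre is $I_{\lceil w/j\rceil}\wedge(\partial_j\Id\wedge Y_j)_{h\Sigma_j}$, where $Y_j$ is the wedge of the summands of $(X\vee Z)^{\wedge j}$ which contain $Z$. The space $Y_j$ is $(d+2j-2)$-connective, so the second smash factor is $(d+j-1)$-connective. Now use (\ref{jump}). Finally, the layers of $\Gamma_w$ at an $R$-local space are $R$-local.
\end{proof}

\section{A natural vanishing line}\label{line}

Let $1=j_0<j_1<j_2<\cdots$ be the list of all powers of $2$ and all powers of $p$, and let $l_t=\lfloor\log_pj_t\rfloor$. Theorem \ref{block} applies to each block $[j_t,j_{t+1})$, with $l=l_t$. Since $j_{t+2}\geq2j_t$ and $l_t\leq t$, the number
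$$
b_p=q+1+\max_{t\geq0}\,\{q(t+l_t)-j_t\}
$$
is finite. For $p=2$ the maximum is $4$, attained at $j_t=4$ and $8$. For $p=3$ it is $19$, attained at $j_5=9$. Thus $b_2=7$ and $b_3=24$.

\begin{theorem}\label{null}
If $2\leq n\leq qk-b_p$, then the natural transformation
$$
\Gamma_{p^k}\to\tau_{\leq n}(\Gamma_2)_{(p)}
$$
of functors on $\mathcal C$ is null homotopic.
\end{theorem}

In the proof we pass the blocks one at a time. Each block costs a factor $p$ in the index of the lower central series. The connectivity of the blocks grows exponentially, so the total loss in dimension is bounded independently of $n$.

\begin{proof}
All functors are localized at $p$. They preserve filtered colimits, so we may restrict them to the small category of finite simply connected complexes. Choose a transformation $A\to\Gamma_{p^k}$ which is $n$-connected at every object, where $A$ is built from free cells $\mathrm{map}(Z,-)_+\wedge e^i$ with $i\leq n$. By the Yoneda lemma and obstruction theory, every transformation from $A$ to a functor with $n$-connected values is null.

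Let $u\geq1$ be the first index with $j_u\geq n$. We claim that, for $0\leq t\leq u$, the composite $A\to\Gamma_{p^{k-t}}$ lifts to $(\Gamma_{p^{k-t}})_{\geq j_t}$. This is clear for $t=0$. Suppose that it holds for some $t<u$, and put $s=k-t-l_t$. The definition of $b_p$ gives
$$
qs\geq n+q+1-j_t.
$$
Since $j_t<n$, it follows that $s\geq2$. In particular $k-t-1\geq l_t+1$. By Theorem \ref{block}, the map
$$
(\Gamma_{p^{k-t}})_{[j_t,j_{t+1})}\to(\Gamma_{p^{k-t-1}})_{[j_t,j_{t+1})}
$$
is $\Omega^\infty$ of $I^s\wedge\mathbf B\to I^{s-1}\wedge\mathbf B$. By Proposition \ref{stablenull} it factors through a functor whose values are $m$-connective, where
$$
m=(qs-3)+(j_t+1)\geq n+q-1\geq n+1.
$$
So it is null on $A$. The fibre sequence (\ref{blockseq}) for $\Gamma_{p^{k-t-1}}$ now gives the lift for $t+1$.

We have seen that $k-u\geq1$. Hence $A\to\Gamma_2$ factors through $(\Gamma_{p^{k-u}})_{\geq j_u}$, which has $n$-connected values by (\ref{conv}). So $A\to\Gamma_2$ is null. The transformation in the theorem therefore factors through the cofibre of $A\to\Gamma_{p^k}$. This cofibre has $n$-connected values and the target has $n$-truncated values, so the transformation is null.
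\end{proof}

Let $p$ be the least prime which is not invertible in $R$. We say that $w\geq2$ is {\it sufficient} for $(R,n)$ if $2\kappa_p(w)\geq n$ and the natural transformation $\Gamma_w\to\tau_{\leq n}(\Gamma_2)_R$ is null.

\begin{prop}\label{suff}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] The number $2^{\lfloor n/2\rfloor+4}$ is sufficient for $(\Z,n)$.
\item[(b)] There is a constant $C_p$ such that every $w\geq C_p\,p^{n/q}$ is sufficient for $(R,n)$.
\end{enumerate}
\end{prop}
\begin{proof}
For a prime $\ell$ which is not invertible in $R$, consider the conditions
\begin{enumerate}
\item[$(\alpha)$] $2+\kappa_\ell(w)>n$;
\item[$(\beta)$] $w\geq\ell^{k'}$ for some $k'$ with $n\leq(2\ell-2)k'-b_\ell$.
\end{enumerate}
Suppose that $(\alpha)$ holds for all large primes, and that each $\ell$ as above satisfies $(\alpha)$ or $(\beta)$. We show that the transformation is null.

By Corollary \ref{rel}, the homotopy groups of $\tau_{\leq n}(\Gamma_w)_R$ are torsion and involve only the finitely many primes $\ell$ for which $(\alpha)$ fails. This functor is therefore the product of its localizations $Y_\ell$ at these primes. It is also their wedge, by comparison of homology. By Theorem \ref{null}, the map $Y_\ell\to\tau_{\leq n}(\Gamma_2)_R$ lifts to the fibre $\Phi$ of the $\ell$-localization of the target. The prime $\ell$ acts invertibly on the homotopy groups of $\Phi$. So all pointed mapping spaces $\mathrm{map}(Y_\ell(X),\Phi(X'))$ are contractible, and so is the space of natural transformations $Y_\ell\to\Phi$. Thus our transformation is null on each wedge summand.

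(a) Let $k=\lfloor n/2\rfloor+4$ and $w=2^k$, so that $n\leq2k-7$. We use (\ref{kappa}). First, $2\kappa_2(w)\geq2k>n$. The prime $2$ satisfies $(\beta)$, and all primes $\geq5$ satisfy $(\alpha)$. If $k\leq50$, the prime $3$ satisfies $(\alpha)$, since
$$
2+\kappa_3(w)\geq1+1.89k>2k-7.
$$
If $k>50$, it satisfies $(\beta)$ with $k'=\lfloor k\log_32\rfloor$, since
$$
4k'-24>2.52k-28>2k-7.
$$

(b) Choose a prime $\ell_0$ with $\ell_0^{1/(2\ell_0-3)}\leq p^{1/q}$. If $C_p$ is large, then $(\alpha)$ holds for $\ell_0$, and hence for all $\ell\geq\ell_0$. The finitely many primes with $p\leq\ell<\ell_0$ satisfy $\ell^{1/(2\ell-2)}\leq p^{1/q}$, so they satisfy $(\beta)$ if $C_p$ is large. Finally, for large $C_p$ we have $\kappa_p(w)\geq(q-1)n/q\geq n/2$. None of these choices depends on $n$.
\end{proof}

\section{The retraction}\label{retr}

For a simply connected space $X$ let
$$
X\xrightarrow{\ g\ }X'\to T_1X
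$$
be the Moore--Postnikov factorization in which the fibre $\Gamma_2X$ is replaced by $\tau_{\leq n}\Gamma_2X$. The map $g$ is $(n+1)$-connected.

\begin{theorem}\label{retract}
Let $w=c+1$ be sufficient for $(R,n)$. For simply connected $R$-local $X$, the map $g$ extends to a map $T_cX\to X'$ over $T_1X$, which is natural in the unpointed space $X$. In particular, if $X$ is an $n$-type, then $X\to T_cX$ has a natural retraction $\rho$.
\end{theorem}
\begin{proof}
Let $Z=X\times_{T_cX}X$, with projections $p_1,p_2$. Consider the two maps
$$
(p_1,gp_2),\ (p_1,gp_1):\ Z\to X\times_{T_1X}X'
$$
of spaces over $X$. On the fibres over $x\in X$ they are the canonical map and the constant map
$$
\Gamma_w(X,x)\to\tau_{\leq n}\Gamma_2(X,x).
$$
Spaces over $X$ are the same as families of spaces indexed by $X$. Fix a natural null homotopy of the canonical map, and evaluate it on the family $x\mapsto(X,x)$ of objects of $\mathcal C$. We obtain a homotopy $gp_1\simeq gp_2$ over $T_1X$, natural in $X$.

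This homotopy extends $g$ to a map $J\to X'$ over $T_1X$, where $J$ is the homotopy pushout of $p_1$ and $p_2$. The fibre of $J\to T_cX$ is the join $\Gamma_wX*\Gamma_wX$. By Corollary \ref{rel} it is $(2\kappa_p(w)+5)$-connective, and hence $n$-connected. The fibres of $X'\to T_1X$ are $n$-truncated. So the space of extensions of $J\to X'$ to maps $T_cX\to X'$ over $T_1X$ is contractible. This gives the extension and its naturality. If $X$ is an $n$-type, we compose with $X'\to\tau_{\leq n}X'\simeq X$.
\end{proof}

\section{Attaching cells to nilpotent groups}\label{cells}

Let $H$ be a simplicial group and $K\to H$ a pointed map. We say that
$$
H'=H*_{F[K]}F[K\wedge\Delta^1]
$$
is obtained by {\it attaching a cone on $K$}. The amalgam is formed in the category of all groups. It is the diagonal of a bisimplicial group whose $m$-th column is $H*F[K^{\vee m}]$. Since $\W$ takes free products to wedges up to homotopy, $\W H'$ is the mapping cone of $\Sigma K\to\W H$.

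Let $R$ and $p$ be as before and put $\kappa=\lceil\kappa_p(w)\rceil$. By Corollary \ref{rel}, the group $\gamma_wG$ is $(1+\kappa)$-connective if $G$ is a free model of a simply connected $R$-local space. For the groups in the next lemma the estimate is much better.

\begin{lemma}\label{cone}
Let $G$ be a free model of a simply connected $R$-local space $X$, and let $N=G/\gamma_wG$. Let $H$ be obtained from $N$ by successively attaching cones on $d$-connective $R$-local spaces, $d\geq2$. Then $\gamma_wH$ is $(d+\kappa)$-connective.
\end{lemma}
\begin{proof}
We prove by induction that $\gamma_w(H*F[K])$ is $(d+\kappa)$-connective for every $d$-connective $R$-local $K$. The lemma is the case $K=*$.

First let $H=N$. The kernels of the projections $G*F[K]\to G$ and $N*F[K]\to N$ are $F[G_+\wedge K]$ and $F[N_+\wedge K]$. The groups $G*F[K]$ and $N*F[K]$ have the same quotient by $\gamma_w$. Let $Q$ be the kernel of the projection of this quotient to $N$. We obtain a map from the first to the second of the exact sequences
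\begin{gather*}
1\to L\to F[G_+\wedge K]\to Q\to1,\\
1\to\gamma_w(N*F[K])\to F[N_+\wedge K]\to Q\to1,
\end{gather*}
where $L$ is the kernel of $\gamma_w(G*F[K])\to\gamma_wG$. Corollary \ref{rel}, with $Z=\Sigma K$ and at all primes not invertible in $R$, shows that $L$ is $(d+\kappa)$-connective. The map $G\to N$ is $(1+\kappa)$-connected. So the map of middle terms is $(d+\kappa+1)$-connected, and the same holds for the map of left hand terms. This proves the assertion for $N$.

Now let $H'$ be obtained from $H$ by attaching a cone on $K'$. Then $\gamma_w(H'*F[K])$ is the diagonal of a bisimplicial group with columns $\gamma_w(H*F[K\vee K'^{\vee m}])$. If the assertion holds for $H$, these columns are $(d+\kappa)$-connective, and so is the diagonal. Finally, the assertion passes to increasing unions.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

\noindent{\it The upper bounds.} Let $w=c+1$ be sufficient for $(R,n)$, and let $X$ be a simply connected $R$-local $n$-type. By Proposition \ref{suff} it is enough to construct a model of $X$ of class $\leq c$.

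The map $X\to T_cX$ is $(2+\kappa)$-connected and has the retraction $\rho$ of Theorem \ref{retract}. So $\rho$ is surjective on all homotopy groups and bijective in degrees $\leq2+\kappa$. Kill the kernel of $\rho$ degree by degree, by attaching cones on wedges of $R$-local spheres of dimension $\geq3+\kappa$ and extending $\rho$ over them. The result maps by an equivalence to $X$.

Carry out these attachments on the group $N_cX$, as in section \ref{cells}. We obtain a model $H$ of $X$ to which Lemma \ref{cone} applies with $d=2+\kappa$. Hence $\gamma_wH$ is $(2+2\kappa)$-connective. Since $2\kappa\geq n$, the projection $H\to H/\gamma_wH$ is an isomorphism on $\pi_i$ for $i\leq n-1$. The Moore--Postnikov section $\tau_{\leq n-1}(H/\gamma_wH)$ is a quotient group of $H/\gamma_wH$. It has class $\leq c$ and is a model of $X$.\\

\noindent{\it Functoriality.} Let $M'(X)$ be the homotopy pushout in ${\sf sNil}^c$ of
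$$
N_cX\xleftarrow{\ \varepsilon\ }N_cT_cX\xrightarrow{\ N_c\rho\ }N_cX,
$$
where $\varepsilon$ is the counit. The map from the right hand term is adjoint to a natural map $X\to\W M'(X)$. We have written $\rho$ as a sequence of cone attachments, and $N_c$ preserves homotopy colimits. So $M'(X)$ is obtained from the left hand term by attaching the same cones in ${\sf sNil}^c$. Since $N_cX$ is cofibrant in ${\sf sNil}^c$, these homotopy pushouts are computed by the strict ones, and the result is $H/\gamma_wH$. Under this identification our natural map is $\W H\to\W(H/\gamma_wH)$. Thus $M(X)=\tau_{\leq n-1}M'(X)$ satisfies (c).\\

\noindent{\it Arbitrary fundamental groups.} Let $R=\Z$ and let $X$ be a connected $n$-type with fundamental group $\pi$. Put $G=GX$. The identity component $G^0$ is the loop group of the universal cover $\tilde X$. The loop groupoid of $\tilde X$ is a $\pi$-covering of $G$. Hence $\pi$ acts freely on $T_c\tilde X$, with quotient $\W N$, where $N=G/\gamma_wG^0$.

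The retraction of Theorem \ref{retract} for $\tilde X$ is natural without base points. It passes to homotopy orbits and gives a retraction $\W N\to X$, which is bijective on $\pi_i$ for $i\leq2+\kappa$. Attach cones to $N$ as above to obtain a model $H$ of $X$. By the Kurosh subgroup theorem, $H^0$ is obtained from $G^0/\gamma_wG^0$ by attaching one conjugate of each cone for each element of $\pi$. By Lemma \ref{cone} the normal subgroup $\gamma_wH^0$ of $H$ is $(2+2\kappa)$-connective. So $\tau_{\leq n-1}(H/\gamma_wH^0)$ satisfies (d).\\

\noindent{\it The lower bounds.} Let $s\geq0$ and $m=s(p-1)+1$. Let $K$ be the $2m$-skeleton of the infinite lens space $B\Z/p$, and put $X_s=\Sigma K$. This is a simply connected complex of dimension $qs+3$. It is $p$-local, and hence $R$-local. Let $[p]:X_s\to X_s$ be $p$ times the identity.

We claim that $[p]$ lifts to $\Gamma_pX_s$. We must show that the map $x\mapsto x^p$ from $K$ to $\Pi=F[K]/\gamma_pF[K]$ is null. The chain complex of $A=\tilde\Z[K]$ is equivalent to a sum of shifted complexes $\Z\xrightarrow{p}\Z$. So the map $x\mapsto px$ from $K$ to $A$ is null. Also $A[1/p]$ is contractible, so the groups $\pi_*\Lie^i(A)$ are $p$-torsion. Hence the degreewise localization $\Pi\to\Pi_{(p)}$ is a weak equivalence. Since $\Pi$ has class $<p$, the Lazard correspondence \cite{Lazard} gives a simplicial map $\exp:A\to\Pi_{(p)}$ with $\exp(px)=x^p$ for $x\in K$. This proves the claim. By (\ref{comp}),
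\begin{equation}\label{lift}
[p]^s\ \text{lifts to}\ \Gamma_{p^s}X_s.
\end{equation}

On the other hand, the $K$-theory of lens spaces \cite[\S2.7]{Atiyah} gives
$$
\tilde K^0(K)\cong\mathfrak a/\mathfrak a^{m+1}\cong\Z[\zeta]/(1-\zeta)^m,\qquad\tilde K^1(K)=0,
$$
where $\mathfrak a$ is the augmentation ideal of $\Z[\Z/p]$ and $\zeta$ is a primitive $p$-th root of unity. Since $s(p-1)<m$, multiplication by $p^s$ on this group is nonzero. So $[p]^s$ is essential. It stays essential in $\tau_{\leq n}X_s$ if $n\geq\dim X_s=qs+3$. By (\ref{obstr}) and (\ref{lift}), every model of $\tau_{\leq n}X_s$ has class $\geq p^s$. Take $s=\lfloor(n-3)/q\rfloor$. For $p=2$ this is $\lceil n/2\rceil-2$.\ $\Box$\\

\noindent{\it Proof of Corollary \ref{solv}.} The $k$-th derived subgroup of a group lies in $\gamma_{2^k}$. This gives the upper bound. For $p=2$, the map $[2]^s$ lifts to the $s$-fold iterate $\Gamma_2\cdots\Gamma_2X_s$, and hence to the classifying space of the $s$-th derived subgroup of $GX_s$. So a model of $\tau_{\leq n}X_s$ has derived length $>s=\lceil n/2\rceil-2$.\ $\Box$

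\section{Proof of Theorem \ref{B}}\label{proofB}

By passing to a further quotient we may assume that $c+1=2^{\lfloor n/2\rfloor+4}$. A morphism $\psi:N_cX\to N_cY$ is adjoint to a map $X\to T_cY$. Compose it with the map $T_cY\to Y'$ of Theorem \ref{retract}. Since $Y\to Y'$ is $(n+1)$-connected and $\dim X\leq n$, the composite lifts to a map $f:X\to Y$.

The maps $T_cY\to Y'$ and $Y\to Y'$ lie over $T_1Y$. Hence the composite of $f$ with $Y\to T_1Y$ is adjoint to the abelianization of $\psi$. So $f$ and $\psi$ induce the same homomorphism in homology. If $\psi$ is an equivalence, then so is its abelianization, and $f$ is a homotopy equivalence by Whitehead's theorem. The converse is clear.

For the last assertion let $p=2$, $s=\lfloor n/2\rfloor-2$ and $c<2^s$. Let $X$ be the mapping cone of $[2]^s:X_s\to X_s$, and let $Y=X_s\vee\Sigma X_s$. Both have dimension $2s+4\leq n$. By (\ref{lift}) and adjunction, the morphism $N_c([2]^s)$ is null. Since $N_c$ preserves mapping cones, $N_cX\simeq N_cY$. But $\tilde K^*(X_s)=\Z/2^{s+1}$, so that $\tilde K^*(X)$ has order $2^{2s}$, whereas $\tilde K^*(Y)$ has order $2^{2s+2}$.\ $\Box$

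\section*{Appendix: Homotopy groups of spheres in class $4$}

The groups $\pi_*T_cS^{n+1}$ are computed in \cite[Appendix A]{BM} for $c\leq3$, and for $S^2$ and $S^3$ when $c=4,5$. The case of $c=4$ and general $n$ is left there as an open problem. We point out that the answer follows from the unstable form of the results recalled in section \ref{stable}.

Let $n,k\geq1$. Let $\nu$ be the number of pairs $(i,j)$ with
$$
i+j=k,\qquad1\leq i\leq n,\qquad1\leq j\leq2i,\qquad j\ \text{odd}.
$$
Then $\pi_{n+1+k}T_4S^{n+1}\cong A\oplus B$. Here $B=\Z/3$ if $k\equiv3\bmod4$ and $k<2n$, and $B=0$ otherwise, while
$$
A=\begin{cases}
\Z\oplus(\Z/2)^\nu,&k=n\ \text{odd},\\
\Z/2,&1=k<n,\\
\Z/4\oplus(\Z/2)^{\nu-1},&1<k<n,\ k+1\ \text{a power of }2,\\
(\Z/2)^{\nu-1},&k<n,\ k\ \text{even},\ k+2\ \text{not a power of }2,\\
(\Z/2)^\nu,&\text{otherwise}.
\end{cases}
$$

\begin{proof}
The group is $\pi_{n+k}(\gamma_2F[S^n]/\gamma_5F[S^n])$. It is finitely generated. Put $E^w_k=\pi_{n+k}\Lie^wK(\Z,n)$, and write $(i)$ for the generator of degree $i$ of the mod $2$ lambda algebra. The following is known \cite{Six,Sch}, \cite[\S5]{Mik}. The group $E^2_k$ is $\Z/2$ for odd $k<n$, is $\Z$ for odd $k=n$, and is zero otherwise; its generator maps to $(k)\in\Lambda$. The group $E^3_k$ is $B$. The group $E^4_k$ maps isomorphically onto the span of the $\nu$ monomials $(i)(j)$ in $\Lambda$.

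After inverting $2$, only $B$ and the infinite cyclic group remain. Both occur for odd $k$ only, and the extension splits. After localizing at $2$ we have an exact sequence
$$
E^2_{k+1}\xrightarrow{\ d\ }E^4_k\to\pi_{n+1+k}T_4S^{n+1}\to E^2_k\xrightarrow{\ d\ }E^4_{k-1}.
$$
Since $E^4_*$ embeds in $\Lambda$, the map $d$ is computed in $\Lambda$. The element $(k)$ is a cycle exactly when $k=2^a-1$, and it then represents $h_a\in\mathrm{Ext}^1$.

It remains to determine the extension for $k=2^a-1<n$. If $a=1$, then $\nu=0$. If $a\geq2$, then twice a lift of $(k)$ is detected stably by $h_0h_a\neq0$. This class is not hit by a differential, since $\mathrm{Ext}^0$ is concentrated in degree $0$. So the lift has order $4$.
\end{proof}

\end{document}
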